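\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\setlist[enumerate]{noitemsep,topsep=0pt,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\trel}{T_{\mathrm{rel}}}

\begin{document}
\title{Subexponential mixing of edge flips on uniform lattice triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the edge-flipping Markov chain whose stationary measure is uniform over the triangulations of $[0,n]^2\cap\mathbb{Z}^2$. The best known bound on its mixing time was $\exp(O(n^2))$, which already follows from the size of the state space. We prove that the mixing time is $\exp(o(n^2))$. We also prove that the chain reaches equilibrium on the exponential scale much earlier: for every $\epsilon>0$ and every starting state, after $\exp(O(n\log^7 n))$ steps no triangulation has more than $e^{\epsilon n^2}$ times its stationary probability. Both results come from inequalities that also hold for every planar point set in general position. For $N$ random points in a square, they give mixing in time $\exp(o(N))$ and equilibrium on the exponential scale in quasi-polynomial time. The proofs need no control of edge lengths. They cut each triangulation along a random sample of its own edges.
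\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Lambda_n^0=\{0,1,\ldots,n\}^2$, and let $\Omega_n$ be the set of triangulations of $\Lambda_n^0$ that use every point. There are $\exp(\Theta(n^2))$ of them. The standard way of generating a random one is by \emph{flips}: choose an edge uniformly at random and, if it is a diagonal of a strictly convex quadrilateral, exchange it for the other diagonal with probability $1/2$. This chain converges to the uniform measure on $\Omega_n$. Kaibel and Ziegler~\cite{KZ} and Welzl~\cite{Welzl} used it to study typical triangulations, and raised the question of how long it must be run.

Progress on this question has concerned a weighted version of the model, in which a triangulation of total $\ell_1$ length $|\sigma|$ has weight $\lambda^{|\sigma|}$. Caputo, Martinelli, Sinclair and Stauffer~\cite{CMSS15} proved that the mixing time has order $n^3$ when $\lambda$ is small, and is at least $\exp(\Omega(n))$ when $\lambda>1$. Stauffer~\cite{St} found a Lyapunov function that controls edge lengths for every $\lambda<1$, and this led to sharp bounds for rectangles of bounded width~\cite{CMSS16}. These methods stop short of the uniform case $\lambda=1$, for which~\cite{St} records the absence of any non-trivial bound. To our knowledge, the best upper bound has remained $\exp(O(n^2))$, see~\cite{CMSS16}.

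The obstacle is the presence of long edges. For a planar spin system with bounded finite-range interactions, one gets a bound exponential in the side of the box by sweeping a line across it. A triangulation, however, can have order $n^2$ triangles that meet a single line. For $\lambda<1$ the Lyapunov function shows that the dynamics quickly gets rid of such configurations. For $\lambda=1$ there is no such drift, and no proof is known that even a typical triangulation has short edges.

\paragraph{Our contribution.}
Our main result (Theorem~\ref{thm:lattice}) gives two bounds for the uniform chain. The first is that its mixing time is $\exp(o(n^2))$. Equivalently, the flip graph has edge expansion $|\Omega_n|^{-o(1)}$, so it has no bottleneck of volume order. The second concerns equilibrium on the exponential scale. After $\exp(O(n\log^7 n))$ steps, from any starting state, the law of the chain is pointwise at most $e^{\epsilon n^2}$ times the uniform measure. In particular, the chain has by then almost maximal entropy, and every event of stationary probability at most $e^{-2\epsilon n^2}$ has probability at most $e^{-\epsilon n^2}$.

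We deduce these bounds from two inequalities for planar point sets. Theorem~\ref{thm:stab} bounds the mixing time in terms of the stationary probability that no line meets too many triangles. Theorem~\ref{thm:local} bounds the time needed to gain entropy in terms of the number of triangulations of the points inside a trapezoid. Both also apply to random point sets (Theorem~\ref{thm:random}), where the second bound becomes quasi-polynomial.

The idea behind both is to cut along the long edges instead of trying to exclude them. A random sample of the edges of a triangulation defines a subdivision into trapezoids, each of which meets few triangles, whatever their shapes. The subdivision depends on the triangulation, and the main work is to pay for this dependence.

We do not prove polynomial mixing, nor a mixing time of $\exp(n^{2-a})$ for some $a>0$. The conjecture of~\cite{CMSS15} that mixing is polynomial for all $\lambda<1$ is not addressed here.

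\paragraph{Motivation and previous works.}
The flip chain is known to mix in polynomial time for points in convex position~\cite{MRS,MT,EF,AFST}. For the grid, the closest earlier result is due to Eppstein and Frishberg~\cite{EF}, who showed that the flip graph has treewidth $|\Omega_n|^{1-o(1)}$. Large treewidth is compatible with bottlenecks, so this does not bound the mixing time. The growth rate of $|\Omega_n|$ is studied in~\cite{Anclin,KZ,Welzl,Orevkov}. We need only that it exists and is finite.

Several of our tools are borrowed. Decompositions defined by random samples go back to Haussler and Welzl~\cite{HW} and Clarkson and Shor~\cite{CS}. Adamaszek and Wiese~\cite{AW} combined such subdivisions with planar separators in approximation algorithms, and Karpinski, Lingas and Sledneu~\cite{KLS} used their cuts to approximate the exponential growth rate of the number of triangulations of a point set. Encoding a canonical path by a complementary configuration is due to Jerrum and Sinclair~\cite{JS}, and its use along an ordering with small cuts follows~\cite{BKMP}.

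\section{Notation and statement of main results}\label{sec:results}
Let $P$ be a set of $N$ points in the plane. We assume that either $P=\Lambda_n^0$ or no three points of $P$ are collinear, and that $N$ exceeds a suitable universal constant. Logarithms are natural. The letter $C$ denotes a universal constant whose value may change from line to line, and $C_\epsilon$ may also depend on $\epsilon$.

An \emph{edge} is an open segment that joins two points of $P$ and contains none. A \emph{triangle} is an open triangle whose closure meets $P$ exactly in its three vertices. A \emph{triangulation} is a maximal set of disjoint edges, and we also regard it as a set of triangles. Let $\Omega$ be the set of triangulations of $P$, and let $\pi$ be the uniform measure on $\Omega$. All triangulations have the same number $N_1\in[N,3N]$ of edges and the same number $N_2\le 2N$ of triangles. For a finite set $A$, we write $z(A)$ for its number of triangulations, with $z(A)=1$ if $A$ lies on a line.

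Let $p$ be the transition matrix of the flip chain. Thus $p(\sigma,\eta)=1/(2N_1)$ when $\sigma$ and $\eta$ differ by a flip, and $p(\sigma,\sigma)\ge1/2$. The mixing time $\tmix$ is the first $t$ such that $p^t(\sigma,\cdot)$ is within total variation distance $1/4$ of $\pi$ for every $\sigma$. The relaxation time $\trel$ is the inverse of the spectral gap. We use the standard bound $\tmix\le\lceil\trel\log(4|\Omega|)\rceil$, see~\cite[Chapter~12]{LP}.

For the grid, put $c_n=n^{-2}\log|\Omega_n|$. Triangulating sub-squares independently shows that $c=\lim_n c_n$ exists and equals $\sup_n c_n$, see~\cite{KZ}. By~\cite{Anclin}, $c\le\log 8$.

\begin{theorem}\label{thm:lattice}
Let $P=\Lambda_n^0$.
\begin{enumerate}
\item For every integer $1\le M\le n/8$,
\begin{equation}\label{eq:main}
\log\tmix\le (c_n-c_M)\,n^2+C\,n^{3/2}M^{1/2}\log^2 n .
\end{equation}
In particular, $\tmix=\exp(o(n^2))$.
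\item For every $\epsilon>0$, all large $n$ and all $t\ge\exp(C_\epsilon\, n\log^7 n)$,
\[
p^t(\sigma,\eta)\le e^{\epsilon n^2}\pi(\eta)\qquad\text{for all }\sigma,\eta\in\Omega_n .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:random}
Let $P$ be a Poisson point process of unit intensity in $[0,n]^2$, and let $\epsilon>0$. With probability tending to one as $n\to\infty$, both of the following hold.
\begin{enumerate}
\item $\tmix\le e^{\epsilon n^2}$.
\item For all $t\ge\exp(C_\epsilon\log^8 n)$ and all $\sigma,\eta\in\Omega$, we have $p^t(\sigma,\eta)\le e^{\epsilon n^2}\pi(\eta)$.
\end{enumerate}
\end{theorem}

We now state the two general inequalities. The \emph{stabbing number} of a triangulation is the largest number of its triangles met by one line. Let $\cR_\ell$ be the set of triangulations with stabbing number at most $\ell$.

\begin{theorem}\label{thm:stab}
If $N^{1/3}\le\ell\le N$ and $\cR_\ell\ne\emptyset$, then
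\[
\tmix\le\frac{\exp\big(C\sqrt{N\ell}\,\log^2N\big)}{\pi(\cR_\ell)} .
\]
\end{theorem}

Fix an axis-parallel rectangle $B$ that contains $P$ in its interior. An \emph{admissible trapezoid} is an open trapezoid or triangle in $B$ bounded by two vertical lines and two non-vertical lines. Each vertical line must contain a point of $P$ or a side of $B$. Each non-vertical line must contain two points of $P$ or a side of $B$. There are at most $N^7$ admissible trapezoids.

\begin{theorem}\label{thm:local}
Let $0<\gamma\le4$, $0<\epsilon<1$ and $1\le b\le\epsilon N/\log^2N$. Suppose that
\begin{equation}\label{eq:hyp}
\log z(P\cap\overline F)\ge\gamma\,|P\cap\overline F|-b\qquad\text{for every admissible trapezoid }F .
\end{equation}
Then for all $t\ge\exp(Cb\,\epsilon^{-3}\log^7N)$ and all $\sigma,\eta\in\Omega$, we have $p^t(\sigma,\eta)\le3e^{-(\gamma-\epsilon)N}$.
\end{theorem}

\section{Splicing and cutting triangulations}\label{sec:geometry}
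We use the following classical fact: two triangulations that contain a given set of edges are joined by a sequence of flips that never removes one of these edges. See~\cite{LL,DGR} for points in general position and~\cite{CMSS15} for the grid.

Let $d(\sigma,\eta)$ be the number of triangles of $\sigma$ that are not in $\eta$. This is symmetric, because all triangulations have $N_2$ triangles.

\begin{lemma}\label{lem:splice}
The following statements hold.
\begin{enumerate}
\item Any family of pairwise disjoint triangles is contained in a triangulation. In particular, it has at most $N_2$ members.
\item If $G$ is convex and $G_1,\ldots,G_j\subset G$ are convex with disjoint interiors, then $z(P\cap G)\ge\prod_i z(P\cap G_i)$.
\item For $\rho\ge1$, at most $N^{5\rho}$ triangulations are within distance $\rho$ of a given one. In particular, $|\Omega|\le N^{10N}$.
\item Any $\sigma,\eta\in\Omega$ are joined by a self-avoiding flip path all of whose states are within distance $d(\sigma,\eta)$ of both $\sigma$ and $\eta$.
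\end{enumerate}
\end{lemma}
\begin{proof}
If sides of two triangles cross, the triangles overlap near the crossing point. So the sides of disjoint triangles form a set of disjoint edges. Any maximal extension of this set has the given triangles as faces, which proves (i). For (ii), choose a triangulation of each $P\cap G_i$ and extend their union to a triangulation of $P\cap G$. Different choices have different extensions.

For (iii), there are at most $2N$ triangles that can be removed and at most $N^3/6$ that can be added. So the count is at most $\sum_{i\le\rho}N^{4i}\le N^{5\rho}$. For (iv), take a shortest flip path that keeps the sides of all triangles common to $\sigma$ and $\eta$.
\end{proof}

Let $R$ be a set of $r\ge1$ edges of a triangulation $\sigma$. From each endpoint of an edge of $R$, draw a vertical segment upwards and another downwards. Each segment stops when it hits the closure of a non-vertical edge of $R$, or the boundary of $B$. We call these segments \emph{walls}. The walls and the edges of $R$ divide the interior of $B$ into open regions, called the \emph{cells} of $R$.

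This is the standard trapezoidal decomposition. There are at most $3r+1\le4r$ cells. Each is an admissible trapezoid whose top and bottom lie on edges of $R$ or sides of $B$, see~\cite[Sections~6.1 and~6.3]{BCKO}. Two cells are \emph{adjacent} if their boundaries share a segment of positive length. The resulting \emph{cell graph} is planar.

\begin{lemma}\label{lem:cells}
The cells met by any triangle form a connected subgraph of the cell graph. The cells met by a triangle of $\sigma$ can be listed, without repetition, so that consecutive ones are adjacent.
\end{lemma}
\begin{proof}
Two points of a triangle that lie in cells can be joined inside the triangle by a polygonal path that avoids all corners of cells and crosses their sides transversally. Such a path moves between adjacent cells.

A triangle of $\sigma$ meets no edge of $R$, so it contains no endpoint of a wall. The walls therefore cut it along full vertical chords. The resulting slices, read from left to right, lie in consecutively adjacent cells. These cells are distinct by convexity.
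\end{proof}

Call $R$ \emph{good for} $\sigma$ if each of its cells meets at most
\[
h=61\,\frac Nr\log N
\]
triangles of $\sigma$. The next lemma is the usual $\epsilon$-net argument~\cite{HW,CS}.

\begin{lemma}\label{lem:sample}
Let $\sigma\in\Omega$ and $1\le r\le N$. A uniformly random set of $r$ edges of $\sigma$ is good for $\sigma$ with probability at least $1-N^{-5}$.
\end{lemma}
\begin{proof}
Consider the admissible trapezoids whose top and bottom lie on edges of $\sigma$ or sides of $B$. There are at most $(N+2)^2(3N+2)^2\le N^5$ of them. If one of them meets more than $q=30(N/r)\log N$ edges of $\sigma$, it avoids $R$ with probability at most $(1-q/N_1)^r\le N^{-10}$. Every cell avoids $R$. Hence, with probability at least $1-N^{-5}$, every cell meets at most $q$ edges.

A cell that meets a triangle is either contained in it or meets one of its sides. So a cell that meets at most $q$ edges meets at most $2q+1\le h$ triangles.
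\end{proof}

\begin{lemma}\label{lem:sep}
Let $G$ be a planar graph with $K$ vertices.
\begin{enumerate}
\item The vertices can be ordered so that, for every $i$, at most $16\sqrt K$ of the first $i$ vertices have a neighbor outside the first $i$.
\item For every $k\ge1$, one can delete at most $CK/\sqrt k$ vertices so that every remaining component has at most $k$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is from~\cite{LT80}. For (i), the planar separator theorem~\cite{LT79} splits the vertices into sets $A_0,A_1,A_2$ with $|A_0|\le\sqrt{8K}$, with $|A_1|,|A_2|\le2K/3$, and with no edge between $A_1$ and $A_2$. List $A_0$ first, then $A_1$, then $A_2$, ordering the last two recursively. The number of vertices in question is at most $\sqrt{8K}\sum_{j\ge0}(2/3)^{j/2}\le16\sqrt K$.
\end{proof}

\section{Proof of the mixing time bound (Theorem~\ref{thm:stab})}\label{sec:stab}
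We join every $\sigma\in\Omega$ to every $\sigma'\in\cR_\ell$ by replacing $\sigma$ with $\sigma'$ one cell at a time. The boundary of the replaced region meets few triangles of $\sigma$, because the cells are built from $\sigma$. It meets few triangles of $\sigma'$, because it lies on few lines.

Let $r=\lceil N/\ell\rceil$. For each $\sigma\in\Omega$, fix a set $R(\sigma)$ of $r$ edges that is good for $\sigma$. For each set $R$, fix an ordering of its cells as in Lemma~\ref{lem:sep}(i). Our assumption on $\ell$ gives $r\le2N/\ell\le2\sqrt{N\ell}$ and $h\le61\,\ell\log N$. Put
\[
g=C_0\sqrt{N\ell}\,\log N ,
\]
where $C_0$ is a large universal constant. Then $r\le g$ and $h\le g$.

\subsection{Hybrid triangulations}
Fix $\sigma\in\Omega$ and $\sigma'\in\cR_\ell$, and let $F_1,\ldots,F_K$ be the ordered cells of $R(\sigma)$. For $0\le i\le K$, call a triangle \emph{early} at stage $i$ if it meets only cells among $F_1,\ldots,F_i$. Call it \emph{late} if it meets none of these cells, and \emph{split} otherwise.

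\begin{lemma}\label{lem:split}
At every stage, $\sigma$ and $\sigma'$ together have at most $g$ split triangles.
\end{lemma}
\begin{proof}
At most $16\sqrt K\le32\sqrt r$ cells among $F_1,\ldots,F_i$ are adjacent to a later cell. By Lemma~\ref{lem:cells}, a split triangle meets one of them, and it also meets the boundary of that cell. A cell meets at most $h$ triangles of $\sigma$. Its boundary lies on four lines, so it meets at most $4\ell$ triangles of $\sigma'$. The total is at most $32\sqrt r\,(h+4\ell)\le g$.
\end{proof}

An early triangle and a late triangle are disjoint, since otherwise their intersection would be open and would meet some cell. By Lemma~\ref{lem:splice}(i), we can therefore choose triangulations $\eta_i$ and $\zeta_i$ such that
\begin{align*}
\eta_i&\text{ contains the late triangles of $\sigma$ and the early triangles of $\sigma'$},\\
\zeta_i&\text{ contains the early triangles of $\sigma$ and the late triangles of $\sigma'$}.
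\end{align*}
The other triangles of $\eta_i$ and $\zeta_i$ are called \emph{fillers}. Both pairs $(\sigma,\sigma')$ and $(\eta_i,\zeta_i)$ have $2N_2$ triangles in total. So the total number of fillers equals the number of split triangles of $\sigma$ and $\sigma'$, which is at most $g$.

We have $\eta_0=\sigma$ and $\eta_K=\sigma'$. A triangle of $\eta_i$ that is missing from $\eta_{i+1}$ is either a filler or a triangle of $\sigma$ that meets $F_{i+1}$. Hence $d(\eta_i,\eta_{i+1})\le2g$.

Join consecutive $\eta_i$ as in Lemma~\ref{lem:splice}(iv), and erase loops. This gives a flip path $\Gamma(\sigma,\sigma')$ from $\sigma$ to $\sigma'$. Each of its states is within distance $2g$ of some $\eta_i$, and its length is at most $4rN^{10g}\le N^{Cg}$.

\subsection{Finishing the proof}
\begin{lemma}\label{lem:congestion}
For every $\omega\in\Omega$, at most $N^{Cg}|\Omega|$ pairs $(\sigma,\sigma')\in\Omega\times\cR_\ell$ have $\omega\in\Gamma(\sigma,\sigma')$.
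\end{lemma}
\begin{proof}
Given such a pair, choose $i$ with $d(\omega,\eta_i)\le2g$, and record the following data.
\begin{itemize}[noitemsep]
\item The set $R(\sigma)$ and the index $i$: at most $N^{2r}(4r+1)$ possibilities.
\item The triangulation $\eta_i$: at most $N^{10g}$ possibilities, by Lemma~\ref{lem:splice}(iii).
\item The triangulation $\zeta_i$: at most $|\Omega|$ possibilities.
\item The fillers of $\eta_i$, the fillers of $\zeta_i$, the split triangles of $\sigma$, and the split triangles of $\sigma'$: at most $N^{4g}$ possibilities for each of the four sets.
\end{itemize}
The first item determines which triangles are early and which are late. After removing the fillers from $\eta_i$ and $\zeta_i$, we can therefore assign each remaining triangle to $\sigma$ or to $\sigma'$. Adding the split triangles recovers the pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
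Let $f\colon\Omega\to\mathbb{R}$. For every $\sigma'$, the variance of $f$ under $\pi$ is at most $\sum_\sigma\pi(\sigma)(f(\sigma)-f(\sigma'))^2$. Average this over $\sigma'\in\cR_\ell$, apply the Cauchy--Schwarz inequality along each path, and use Lemma~\ref{lem:congestion}. This gives
\[
\operatorname{Var}_\pi(f)\le\frac{1}{|\Omega||\cR_\ell|}\sum_{\sigma\in\Omega,\,\sigma'\in\cR_\ell}\big(f(\sigma)-f(\sigma')\big)^2
\le\frac{N^{Cg}}{|\cR_\ell|}\sum_{\{\omega,\omega'\}}\big(f(\omega)-f(\omega')\big)^2 ,
\]
where the last sum runs over the edges of the flip graph. That sum is $2N_1|\Omega|$ times the Dirichlet form of $f$ under $\pi$. Thus $\trel\le2N_1N^{Cg}/\pi(\cR_\ell)$. Since $\log(4|\Omega|)\le CN\log N$, the theorem follows.
\end{proof}

\section{Proof of the entropy bound (Theorem~\ref{thm:local})}\label{sec:local}
\subsection{Proof overview}
We show that every set $S\subset\Omega$ with $|S|\le e^{(\gamma-\epsilon)N}$ has a large neighborhood. Take $\sigma$ uniform in $S$ and cut it into small pieces. Since $S$ is small, an average piece carries less entropy than~\eqref{eq:hyp} makes available. Resampling one piece should then increase the entropy.

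The difficulty is that the pieces depend on $\sigma$. Describing all of them costs far more than can be gained from one piece. We avoid this cost by selecting the sampled edges with a rule that is independent of $\sigma$. The triangles outside a piece then already reveal the sampled edges outside it, and only the piece itself has to be described.

We write $H$ for Shannon entropy and $I$ for mutual information. Let $A$ be a random set of edges, of triangles, or of admissible trapezoids. Describing first its size and then its elements gives
\begin{equation}\label{eq:setentropy}
H(A)\le8\,(1+\E|A|)\log N .
\end{equation}

\subsection{Resampling one piece}
Let $\theta>0$ be a small universal constant, and set
\[
r=\Big\lfloor\frac{\theta\epsilon N}{b\log N}\Big\rfloor,\qquad
k=\Big\lceil\frac{\log^4N}{\theta^2\epsilon^2}\Big\rceil,\qquad m=4r .
\]
The assumptions on $b$ give $1\le r\le N$, and
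\begin{equation}\label{eq:radius}
kh\le Cb\,\epsilon^{-3}\log^6N .
\end{equation}
For $S\subset\Omega$, let $S^+$ be the set of triangulations within distance $kh$ of $S$.

\begin{proposition}\label{pro:expand}
If $S\ne\emptyset$ and $\log|S|\le(\gamma-\epsilon)N$, then $|S^+|\ge2|S|$.
\end{proposition}

We first set up the random objects used in the proof. Let $\sigma$ be uniform in $S$, let $W$ be a uniformly random ordering of all pairs of points of $P$, and let $J$ be uniform in $\{1,\ldots,m\}$. These three are independent. Let $R$ consist of the first $r$ edges of $\sigma$ in the order $W$. By Lemma~\ref{lem:sample}, $R$ is good for $\sigma$ with probability at least $1-N^{-5}$.

Apply Lemma~\ref{lem:sep}(ii) to the cell graph of $R$, using a rule that depends only on $R$. This deletes a set $D$ of at most $Cr/\sqrt k$ cells. Let $Q_1,\ldots,Q_m$ be the remaining components, padded with empty sets. Each is a set of at most $k$ cells. For each $j$, divide the triangles of $\sigma$ into three classes:
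\begin{itemize}[noitemsep]
\item $X_j$, those that meet only cells of $Q_j$;
\item $O_j$, those that meet no cell of $Q_j$;
\item $V_j$, the others.
\end{itemize}
Let $R_j$ be the set of edges of $R$ that are not sides of a triangle of $O_j$. We write $Q,X,O,V,R_*$ for $Q_J,X_J,O_J,V_J,R_J$.

Now we resample. For each $F\in Q$, independently choose a uniform triangulation of $P\cap\overline F$, and let $\tau$ be the tuple of these choices. Their triangles lie in the cells of $Q$, so they are disjoint from the triangles of $O$. Extend the union of $O$ and $\tau$ to a triangulation $\eta$. Let $Y$ be the set of triangles of $\eta$ that meet no cell of $Q$ and do not belong to $O$.

If $R$ is good, then $d(\sigma,\eta)\le|X|+|V|\le kh$. Hence
\begin{equation}\label{eq:inside}
\PR(\eta\in S^+)\ge1-N^{-5}.
\end{equation}

Put $\Delta=r+N\log N/\sqrt k$.

\begin{lemma}\label{lem:small}
We have
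\begin{align}
m\big(H(Q)+H(V)+H(Y)+H(R_*)\big)&\le C\Delta\log N,\label{eq:errors}\\
m\,\E\sum_{F\in Q}\log z(P\cap\overline F)&\ge\gamma N-4rb-C\Delta .\label{eq:gain}
\end{align}
\end{lemma}
\begin{proof}
Let $U$ be the number of pairs consisting of a cell of $D$ and a triangle of $\sigma$ that meets it. If $R$ is good then $U\le|D|h$, and always $U\le8N^2$. So $\E U\le C\Delta$.

By the second part of Lemma~\ref{lem:cells}, a triangle of $\sigma$ that meets $u$ cells of $D$ meets at most $u+1$ components. If $u=0$, it lies in no $V_j$. Hence $\sum_j|V_j|\le2U$.

An edge of $R_j$ is a side of a triangle of $X_j\cup V_j$. The sets $X_j$ are disjoint, and an edge is a side of at most two triangles. So $\sum_j|R_j|\le2r+6U$. Also $\sum_j|Q_j|\le4r$.

Finally, the triangles of $O$, $X$ and $Y$ are pairwise disjoint. Lemma~\ref{lem:splice}(i) then gives $|Y|\le N_2-|O|-|X|=|V|$. Averaging over $J$ and applying~\eqref{eq:setentropy} proves~\eqref{eq:errors}.

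For~\eqref{eq:gain}, consider a point of $P$ that lies in the closure of no cell outside $D$. Every triangle of $\sigma$ having this point as a vertex meets a cell of $D$. So there are at most $3U$ such points, and $\sum_{F\notin D}|P\cap\overline F|\ge N-3U$. Now sum~\eqref{eq:hyp} over the at most $4r$ cells outside $D$.
\end{proof}

The next lemma is where the dependence of the pieces on $\sigma$ is paid for.

\begin{lemma}\label{lem:bias}
$H(X\mid O,Q)\le\frac1m\log|S|+H(Q)+H(R_*)$.
\end{lemma}
\begin{proof}
Given $R$, the set $O_j$ determines $X_i$ for every $i\ne j$. By the chain rule,
\[
H(X\mid O,R,J)=\frac1m\sum_{j}H(X_j\mid O_j,R)\le\frac1m\sum_jH(X_j\mid X_1,\ldots,X_{j-1},R)\le\frac1m\log|S| .
\]
Since $Q$ is a function of $(R,J)$,
\[
H(X\mid O,Q)=H(X\mid O,R,J)+I(X;R,J\mid O,Q).
\]
The set $R\setminus R_*$ consists of the first $r-|R_*|$ sides of triangles of $O$ in the order $W$. So $R$ is a function of $(W,O,R_*)$, and
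\[
I(X;R,J\mid O,Q)\le I(X;W,J\mid O,Q)+H(R_*).
\]
The pair $(O,X)$ is a function of $(\sigma,Q)$, and $\sigma$ is independent of $(W,J)$. Therefore
\[
I(X;W,J\mid O,Q)\le I(\sigma;W,J\mid Q)\le I(\sigma,Q;W,J)=I(Q;W,J\mid\sigma)\le H(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:expand}]
The triple $(\eta,Y,Q)$ determines $O$ and $\tau$. Given $Q$, the tuple $\tau$ is uniform and independent of $O$. Thus
\[
H(\eta)+H(Y)\ge H(O,\tau\mid Q)=H(O\mid Q)+\E\sum_{F\in Q}\log z(P\cap\overline F).
\]
On the other hand, $\sigma$ is the union of $O$, $X$ and $V$, so
\[
\log|S|=H(\sigma)\le H(Q)+H(O\mid Q)+H(X\mid O,Q)+H(V).
\]
Subtract, multiply by $m$, and apply Lemmas~\ref{lem:small} and~\ref{lem:bias}. We obtain
\[
m\big(H(\eta)-\log|S|\big)\ge\gamma N-\log|S|-C\Big(rb\log N+\frac{N\log^2N}{\sqrt k}\Big)\ge\epsilon N-2C\theta\epsilon N .
\]
Choose $\theta$ so small that the right-hand side is at least $\epsilon N/2$, and so that $\theta\le1/16$. Then
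\[
H(\eta)-\log|S|\ge\frac{\epsilon N}{8r}\ge\frac{b\log N}{8\theta}\ge2 .
\]
By~\eqref{eq:inside} and Lemma~\ref{lem:splice}(iii),
\[
H(\eta)\le\log2+N^{-5}\log|\Omega|+\log|S^+|\le1+\log|S^+| .
\]
Hence $|S^+|\ge e|S|$.
\end{proof}

\subsection{Finishing the proof}
The \emph{conductance} of a non-empty set $S$ is $|S|^{-1}\sum_{\sigma\in S,\,\eta\notin S}p(\sigma,\eta)$. The next lemma is a standard consequence of small-set expansion, cf.~\cite{LS,GMT}. We include its short proof.

\begin{lemma}\label{lem:heat}
Let $u\ge1$ and $0<\Phi\le1$. Suppose that every non-empty set of at most $u$ triangulations has conductance at least $\Phi$. Then $p^t(\sigma,\eta)\le3/u$ for all $\sigma,\eta$ and all $t\ge2\lceil2\Phi^{-2}\log u\rceil$.
\end{lemma}
\begin{proof}
We use inner products and norms with respect to counting measure. Let
\[
\cE(f)=\langle f,f-pf\rangle=\sum_{\{\omega,\omega'\}}p(\omega,\omega')\big(f(\omega)-f(\omega')\big)^2 .
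\]
Suppose that $f\ge0$ is supported on at most $u$ states. Integrating over the level sets of $f^2$ and then applying the Cauchy--Schwarz inequality gives
\[
\Phi\|f\|^2\le\sum_{\{\omega,\omega'\}}p(\omega,\omega')\,|f(\omega)^2-f(\omega')^2|\le\sqrt{2\cE(f)}\,\|f\| .
\]
So $\cE(f)\ge\frac12\Phi^2\|f\|^2$.

Now let $f$ be a probability vector, and put $f'=(f-1/u)_+$. Then $f'$ is supported on at most $u$ states, $\|f'\|^2\ge\|f\|^2-2/u$, and $\cE(f)\ge\cE(f')$. The spectrum of $p$ lies in $[0,1]$, so $\|pf\|^2\le\|f\|^2-\cE(f)$. Together these give
\[
\|pf\|^2-\frac2u\le\Big(1-\frac{\Phi^2}2\Big)\Big(\|f\|^2-\frac2u\Big).
\]
Hence $\|p^s(\sigma,\cdot)\|^2\le3/u$ for all $s\ge2\Phi^{-2}\log u$. Since $p$ is symmetric, $p^{s+s'}(\sigma,\eta)\le\|p^s(\sigma,\cdot)\|\,\|p^{s'}(\eta,\cdot)\|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $u=e^{(\gamma-\epsilon)N}\ge1$. Let $1\le|S|\le u$. By Proposition~\ref{pro:expand}, $|S^+\setminus S|\ge|S|$.

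For each $\eta\in S^+\setminus S$, Lemma~\ref{lem:splice}(iv) gives a flip path from $S$ to $\eta$ that stays within distance $kh$ of $\eta$. This path contains a flip that leaves $S$. By Lemma~\ref{lem:splice}(iii), a given flip arises in this way for at most $N^{5kh}$ choices of $\eta$. So at least $|S|N^{-5kh}$ flips leave $S$, and by~\eqref{eq:radius} the conductance of $S$ is at least
\[
\frac{N^{-5kh}}{6N}\ge\exp\big(-Cb\,\epsilon^{-3}\log^7N\big).
\]
Lemma~\ref{lem:heat} completes the proof.
\end{proof}

\section{Application to lattice triangulations}\label{sec:lattice}
\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Here $N=(n+1)^2$, and we take $B=[-1,n+1]^2$. By an \emph{$M$-block} we mean a closed square $[0,M]^2+Mv$ with $v\in\mathbb{Z}^2$.

For (i), consider the triangulations that contain all unit edges on the horizontal and vertical lines whose coordinate is a multiple of $M$. There are at least
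\[
|\Omega_M|^{\lfloor n/M\rfloor^2}\ge\exp\big(c_Mn^2-2cMn\big)
\]
of them. These lines cut $[0,n]^2$ into rectangles, each containing at most $2M^2$ triangles. Any line meets the interiors of at most $2\lceil n/M\rceil$ rectangles. So these triangulations belong to $\cR_\ell$ with $\ell=8Mn$, and
\[
-\log\pi(\cR_\ell)\le(c_n-c_M)n^2+2cMn .
\]
Theorem~\ref{thm:stab} now gives~\eqref{eq:main}. Letting $n\to\infty$ and then $M\to\infty$ shows that $\log\tmix=o(n^2)$.

For (ii), we may assume that $\epsilon<\min\{1,c\}$. Choose $M$ with $c_M\ge c-\epsilon/3$. Let $F$ be an admissible trapezoid, let $G=\overline F\cap[0,n]^2$, and let $j$ be the number of $M$-blocks contained in $G$.

The boundary of $G$ consists of at most eight segments, so it meets at most $Cn/M$ blocks. Hence $|P\cap\overline F|\le M^2j+CMn$. By Lemma~\ref{lem:splice}(ii),
\[
\log z(P\cap\overline F)\ge c_MM^2j\ge c_M|P\cap\overline F|-CMn .
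\]
So~\eqref{eq:hyp} holds with $\gamma=c_M$ and $b=CMn$. Apply Theorem~\ref{thm:local} with $\epsilon/3$ in place of $\epsilon$. For large $n$ and $t\ge\exp(C_\epsilon n\log^7n)$, it gives
\[
p^t(\sigma,\eta)\le3e^{-(c-2\epsilon/3)n^2}\le\frac{e^{\epsilon n^2}}{|\Omega_n|},
\]
where we used $\log|\Omega_n|\le cn^2$.
\end{proof}

\begin{remark}\label{rem:rate}
For an individual $n$, the rate in part (i) depends on how fast $c_M$ converges. On average over scales it is explicit. Take $n=\lfloor e^x\rfloor$ and $M=\lfloor e^x/L^6\rfloor$ in~\eqref{eq:main}, and integrate over $x\in[L,2L]$. The terms $c_n-c_M$ telescope, and the average of $n^{-2}\log\tmix$ over this range is $O(\log L/L)$. That is, it is $O(\log\log n/\log n)$.
\end{remark}

\section{Application to random point sets}\label{sec:random}
Let $\Pi$ be a Poisson process of unit intensity in the plane. We take $B=[0,n]^2$ and $P=\Pi\cap B$. Almost surely no three points are collinear, and $N/n^2\to1$ in probability.

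Put $a(M)=\E\log z(\Pi\cap[0,M]^2)$ for real $M>0$. A set of $j$ points in general position has at most $30^j$ triangulations~\cite{SS}, so $a(M)\le M^2\log30$. Lemma~\ref{lem:splice}(ii) gives $a(L)\ge\lfloor L/M\rfloor^2a(M)$. Therefore
\[
\gamma=\lim_{M\to\infty}\frac{a(M)}{M^2}=\sup_M\frac{a(M)}{M^2}
\]
exists and lies in $(0,4)$.

\begin{lemma}\label{lem:randomstab}
With $\ell=9n^{3/2}$, both $n^{-2}\log|\Omega|$ and $n^{-2}\log|\cR_\ell|$ converge to $\gamma$ in probability.
\end{lemma}
\begin{proof}
Let $j=\lceil\sqrt n\,\rceil$, and divide $B$ into $j^2$ squares of side $M=n/j$. Let $P_i$ be the set of points in the $i$th square, and let $Z=\sum_i\log z(P_i)$. Then $\E Z=(\gamma+o(1))n^2$ and $\operatorname{Var}Z\le Cj^2M^4=o(n^4)$. Moreover, $\log|\Omega|-Z$ is non-negative and has mean $o(n^2)$. So both $Z/n^2$ and $n^{-2}\log|\Omega|$ tend to $\gamma$ in probability.

Choose a triangulation of each $P_i$ and extend their union to $P$. This produces $e^Z$ distinct triangulations, and it remains to bound their stabbing numbers. If $P_i$ has $v_i$ extreme points, its triangulations have at least $2|P_i|-v_i-2$ triangles. So the extension adds at most $\sum_i(v_i+2)$ triangles. By~\cite{RS}, $\E v_i=O(\log M)$.

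Hence, with probability tending to one, at most $n^{3/2}$ triangles are added, and $|P_i|\le2M^2$ for all $i$. A line meets the interiors of at most $2j$ squares. On this event, all $e^Z$ triangulations have stabbing number at most $8jM^2+n^{3/2}\le\ell$.
\end{proof}

The next lemma is where random points behave better than the grid. The Poisson process is invariant under area-preserving affine maps, so thin trapezoids hold as much entropy as round ones.

\begin{lemma}\label{lem:randomlocal}
For every $\epsilon\in(0,\gamma)$, with probability tending to one, every admissible trapezoid $F$ satisfies
\[
\log z(P\cap\overline F)\ge(\gamma-\epsilon)|P\cap\overline F|-C_\epsilon\log n .
\]
\end{lemma}
\begin{proof}
Let $\delta=\epsilon/20$, and choose $M$ with $a(M)\ge(\gamma-\delta)M^2$. First let $G\subset B$ be a fixed open trapezoid or triangle, of area $A$. Cut it into at most two triangles. An area-preserving affine map takes each of them to a right isosceles triangle, which we pack with squares of side $M$. Thus $G$ contains
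\[
j\ge(1-\delta)A/M^2-C_\epsilon
\]
disjoint open parallelograms $G_1,\ldots,G_j$, each an area-preserving affine image of a square of side $M$.

The variables $\log z(\Pi\cap G_i)$ are independent, identically distributed and non-negative, with mean $a(M)$. Let $Z_G$ be their sum. Chernoff's bound gives $\kappa>0$, depending only on $\epsilon$, such that for all $s\ge0$,
\[
\PR\big(Z_G\le(\gamma-2\delta)M^2j-s\big)\le e^{-\kappa s},\qquad
\PR\big(|\Pi\cap G|\ge(1+\delta)A+s\big)\le e^{-\kappa s}.
\]
Take $s=13\kappa^{-1}\log n$, and note that $(\gamma-2\delta)(1-\delta)/(1+\delta)\ge\gamma-\epsilon$. With probability at least $1-2n^{-13}$, we get
\begin{equation}\label{eq:fixed}
Z_G\ge(\gamma-\epsilon)\big(|\Pi\cap G|+6\big)-C_\epsilon\log n .
\end{equation}

An admissible trapezoid is determined, in one of a bounded number of ways, by at most six points of $P$. None of these points lies in its interior, and almost surely no other point lies on its boundary. By the multivariate Mecke formula~\cite{LaP}, the expected number of admissible trapezoids that violate~\eqref{eq:fixed} is at most $Cn^{12}n^{-13}$. Finally, $\log z(P\cap\overline F)\ge Z_F$ by Lemma~\ref{lem:splice}(ii).
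\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:randomstab}, $-\log\pi(\cR_\ell)=o(n^2)$ in probability for $\ell=9n^{3/2}$. Since $\sqrt{N\ell}\log^2N=O(n^{7/4}\log^2n)$, part (i) follows from Theorem~\ref{thm:stab}.

For (ii), we may assume that $\epsilon<\min\{1,\gamma\}$. By Lemma~\ref{lem:randomlocal}, Theorem~\ref{thm:local} applies with $\gamma-\epsilon/4$ in place of $\gamma$, with $\epsilon/4$ in place of $\epsilon$, and with $b=C_\epsilon\log n$. It gives $p^t(\sigma,\eta)\le3e^{-(\gamma-\epsilon/2)N}$ for $t\ge\exp(C_\epsilon\log^8n)$. By Lemma~\ref{lem:randomstab}, this is at most $e^{\epsilon n^2}/|\Omega|$ with probability tending to one.
\end{proof}

\section{Open problems}\label{sec:problems}
\begin{itemize}
\item Does $c_M$ converge to $c$ at a polynomial rate? By~\eqref{eq:main}, any such rate gives $\tmix\le\exp(n^{2-a})$ for some $a>0$. The rate $M^{-1+o(1)}$ would give $\exp(n^{5/3+o(1)})$.
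\item Are all edges of a uniform triangulation of $\Lambda_n^0$ of length $n^{o(1)}$, with probability bounded away from zero? Theorem~\ref{thm:stab} would then give $\tmix\le\exp(n^{3/2+o(1)})$.
\item Does Theorem~\ref{thm:lattice}(ii) hold after quasi-polynomial time, as it does for random points? The factor $n$ in its exponent comes from long trapezoids that meet only a few lattice lines of some direction. Resampling inside such a trapezoid cannot produce entropy $c$ per point.
\item Is the mixing time of the uniform chain on $\Lambda_n^0$ polynomial in $n$?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AW} A.~Adamaszek and A.~Wiese. A QPTAS for maximum weight independent set of polygons with polylogarithmically many vertices. In \emph{Proc.\ SODA}, 2014.
\bibitem{AFST} V.~L. Alev, D.~Frishberg, M.~Sarantis and P.~Tetali. Faster mixing for triangulations via transport flows. arXiv:2605.02067, 2026.
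\bibitem{Anclin} E.~E. Anclin. An upper bound for the number of planar lattice triangulations. \emph{J. Combin. Theory Ser. A} 103, 2003.
\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}, 3rd ed. Springer, 2008.
\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{CMSS15} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Random lattice triangulations: structure and algorithms. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{CMSS16} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Dynamics of lattice triangulations on thin rectangles. \emph{Electron. J. Probab.} 21, 2016.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
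\bibitem{DGR} N.~Dyn, I.~Goren and S.~Rippa. Transforming triangulations in polygonal domains. \emph{Comput. Aided Geom. Design} 10, 1993.
\bibitem{EF} D.~Eppstein and D.~Frishberg. Improved mixing for the convex polygon triangulation flip walk. In \emph{Proc.\ ICALP}, 2023. arXiv:2207.09972.
\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11, 2006.
\bibitem{HW} D.~Haussler and E.~Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{KZ} V.~Kaibel and G.~M. Ziegler. Counting lattice triangulations. In \emph{Surveys in Combinatorics}. Cambridge University Press, 2003.
\bibitem{KLS} M.~Karpinski, A.~Lingas and D.~Sledneu. A QPTAS for the base of the number of triangulations of a planar point set. arXiv:1411.0544, 2014.
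\bibitem{LaP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LL} D.~T. Lee and A.~K. Lin. Generalized Delaunay triangulation for planar graphs. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society, 2017.
\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9, 1980.
\bibitem{LS} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.
\bibitem{MT} L.~McShine and P.~Tetali. On the mixing time of the triangulation walk and other Catalan structures. In \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 1999.
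\bibitem{MRS} M.~Molloy, B.~Reed and W.~Steiger. On the mixing rate of the triangulation walk. In \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 1999.
\bibitem{Orevkov} S.~Yu. Orevkov. Asymptotics of the number of primitive lattice triangulations of rectangles of width 4 and 5. arXiv:2412.17065, 2024.
\bibitem{RS} A.~R\'enyi and R.~Sulanke. \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrsch. Verw. Gebiete} 2, 1963.
\bibitem{SS} M.~Sharir and A.~Sheffer. Counting triangulations of planar point sets. \emph{Electron. J. Combin.} 18, 2011.
\bibitem{St} A.~Stauffer. A Lyapunov function for Glauber dynamics on lattice triangulations. \emph{Probab. Theory Related Fields} 169, 2017. arXiv:1504.07980.
\bibitem{Welzl} E.~Welzl. The number of triangulations on planar point sets. In \emph{Proc.\ Graph Drawing}, 2006.
\end{thebibliography}

\end{document}
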